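\documentclass[11pt, letterpaper]{article}

\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[round]{natbib}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\lc}{[\![}
\newcommand{\rc}{]\!]}
\newcommand{\1}[1]{{\boldsymbol 1_{\{#1\}}}}
\newcommand{\oo}{\boldsymbol 1}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ecal}{{\mathcal E}}
\newcommand{\Fcal}{{\mathcal F}}
\newcommand{\ID}{{\mathcal I}_D}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Convergence of local supermartingales:\\ a short proof by a smooth Tanaka formula}
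\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Larsson and Ruf's characterization of the event on which a local supermartingale converges. One application of It\^o's formula, to the function $\log(1+e^x)$, reduces both the predictable criterion and the quadratic variation criterion to Doob's convergence theorem. The process is never split according to the size of its jumps. We also shorten the proof of the companion theorem on the logarithmic transform of a local martingale.

{\bf MSC2020 subject classification:} Primary 60G07; secondary: 60G17, 60G44.
\end{abstract}

\section{Introduction}

A supermartingale with an integrable lower bound converges, by a theorem of \citet{Doob}. Without such a bound it may converge on some paths and not on others, and one would like to recognize the former. \citet{LR14} solve this problem for a local supermartingale $X$ on a stochastic interval. Their main theorem relates the convergence of $X$ on an arbitrary event to one-sided bounds, to the predictable characteristics, to the quadratic variation, and to the stochastic exponential. The only restriction on the jumps is that $(\Delta X)^-\wedge X^-$ be {\em extended locally integrable}. The purpose of this note is to prove that theorem, in full, by a simpler argument.

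The difficulty lies in the criteria that involve the characteristics and the quadratic variation. To show that the first is sufficient, Larsson and Ruf split the local martingale part of $X$ into a continuous part, compensated small jumps, and compensated large jumps, and give a separate convergence argument for each. For the second they localize three times, decompose $X$ into five terms, and analyze the compensated large negative jumps at the first large jump time. For necessity they extend a stopped version of $X$ to $[0,\infty]$ and invoke the description of special semimartingales by their characteristics. Here all three arguments are replaced by one identity.

The idea is easiest to see when $X$ is continuous and starts at zero. Tanaka's formula then writes $X^+$ as the local supermartingale $\1{X>0}\cdot X$ plus half the local time at zero. Where the local time stays finite, this local supermartingale is bounded below. It therefore converges, and so does $X^+$. Now allow jumps, and replace $x^+$ by its smooth version $G(x)=\log(1+e^x)$. It\^o's formula gives
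\[
G(X)=Z+R,\qquad Z=G(0)+G'(X_-)\cdot X,
\]
with a nondecreasing remainder $R$. Since $0<G'<1$, both $Z$ and $X-Z$ are local supermartingales. Since $0<G''<1$, the remainder is at most $[X,X]$, and is comparable to it on bounded paths. Finally, at a jump $Z$ moves along a tangent line of $G$, and this yields
\[
Z\ge -R_- - (\Delta X)^-\wedge X^-.
\]
The first term on the right is predictable, and the second is exactly the one that the hypothesis controls. Hence Doob's theorem applies to $Z$ wherever $[X,X]$ stays finite.

Several ideas come from earlier work. The connection between almost sure convergence and local times is studied by \citet{RY}. Closest to our argument is Remark~3.8 in \citet{LR19}, which obtains the quadratic variation criterion for $\Delta X>-1$ by applying Doob's theorem to the stochastic exponential. That argument needs the stochastic exponential to be positive, while $Z$ is available for arbitrary jumps. Lemmas~\ref{L:pred} and~\ref{L:Doob} below are standard in substance and have counterparts in \citet{LR14}; we prove them so that nothing is assumed from that paper. The treatment of the one-sided bounds and of the stochastic exponential, which is already short there, follows the same lines. What is new, to our knowledge, is Lemma~\ref{L:Tanaka} as a route to the remaining criteria, and the argument in Subsection~\ref{S:proof2}.

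Section~\ref{S:prelim} fixes notation and lists the textbook facts that we use. Section~\ref{S:EL} treats extended localization. Section~\ref{S:conv} states and proves the main theorem and its companion for jumps bounded below. Larsson and Ruf derive their Novikov-Kazamaki type conditions from these two theorems; we do not revisit that derivation.

\section{Notation and preliminaries}\label{S:prelim}

Our notation is that of \citet{JS}, abbreviated JS. Let $(\Omega,\Fcal,\F,\P)$ be a stochastic basis with right-continuous filtration. We may take it to be complete, because each stopping time of the completed basis is almost surely equal to a stopping time of the original one (JS, I.1.19). Relations between random quantities hold almost surely.

Throughout, $\tau>0$ is a foretellable time. That is, $\tau$ is the limit, possibly infinite, of a nondecreasing sequence of stopping times $\tau_n<\tau$, called an announcing sequence. Processes are defined on $\lc0,\tau\lc$ and set to zero elsewhere. A process $S$ is a local (super)martingale if each $S^{\tau_n}$ is a c\`adl\`ag (super)martingale for some announcing sequence, and we may then take $\tau_n\le n$. Integrals, brackets, the jump measure $\mu^S$, and its compensator $\nu^S$ are defined by stopping at each $\tau_n$. We put $S_{0-}=S_0$ and
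\begin{equation}\label{eq:SE}
\Ecal(S)_t=\exp\Big(S_t-\frac12[S^c,S^c]_t\Big)\prod_{0<s\le t}(1+\Delta S_s)e^{-\Delta S_s},\qquad t<\tau.
\end{equation}
A process $U$ {\em converges} if $\lim_{t\uparrow\tau}U_t$ exists in $\R$. For a stopping time $\rho$ we write
\[
U^*_\rho=\sup\{|U_t| : t\le\rho,\ t<\tau\}.
\]

Besides optional sampling, the elementary rules of stochastic integration, and It\^o's formula (JS, I.4.57), we use three facts.
\begin{enumerate}[label={\rm(P\arabic*)}]
\item\label{P:up} The expected number of upcrossings of $[a,b]$ by a c\`adl\`ag supermartingale $S$ is at most $\sup_t\E[(S_t-a)^-]/(b-a)$. This is Doob's upcrossing inequality.
\item\label{P:proj} Let $E\in\Fcal$, let $N$ be the c\`adl\`ag martingale $N_t=\P(E\mid\Fcal_t)$, and let $H$ be bounded and predictable. The predictable projection of $\oo_E H$ is $N_-H$ (JS, I.2.27 and I.2.28).
\item\label{P:comp} For each nonnegative predictable function $F$, the process $F*\nu^S$ is predictable and $\E[F*\mu^S_{\tau-}]=\E[F*\nu^S_{\tau-}]$ (JS, II.1.8).
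\end{enumerate}

\section{Extended localization}\label{S:EL}

The following notion is due to \citet{LR14}, who adapt it from \citet{CS}. In \citet{LR20} it is called stationarily local integrability.

\begin{definition}[Extended local integrability]
A countable family $(\rho_n)$ of stopping times {\em covers} $D\in\Fcal$ if $D\subset\bigcup_n\{\rho_n\ge\tau\}$. A progressive process $U$ is {\em extended locally integrable on $D$}, written $U\in\ID$, if some such family makes every $U^*_{\rho_n}$ integrable. \qed
\end{definition}

The original definition asks for a nondecreasing sequence. This makes no difference, since $U^*_{\rho\vee\sigma}=U^*_\rho\vee U^*_\sigma$. If two families cover $D$ then so do their pairwise minima, so $\ID$ is closed under sums. Along with $U$, the class $\ID$ contains every progressive process whose modulus is at most~$U^*$. Its members have bounded paths on $D$. We use these facts without comment.

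\begin{lemma}[Predictable processes and compensators]\label{L:pred}
Fix $D\in\Fcal$.
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{L:pred:1} Let $U$ be predictable, with $U_0$ a real constant and $U^*_\tau<\infty$ on $D$. Then $U\in\ID$, and more generally $UW\in\ID$ for all $W\in\ID$.
\item\label{L:pred:2} Let $S$ be a local supermartingale and $F\ge0$ a Borel function. Then $F*\mu^S\in\ID$ if and only if $F*\nu^S_{\tau-}<\infty$ on $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~\ref{L:pred:1}, fix an integer $n\ge|U_0|$ and set
\[
E=\{U^*_\tau\le n\},\qquad N_t=\P(E\mid\Fcal_t),\qquad \rho_k=\inf\{t\ge0:N_t\le1/k\}.
\]
Since $\P(E\cap\{\rho_k<\infty\})=\E[N_{\rho_k}\1{\rho_k<\infty}]\le1/k$, the family $(\rho_k)$ covers $E$. The process $\oo_E\1{|U|>n}$ vanishes, hence so does $N_-\1{|U|>n}$ by~\ref{P:proj}. As $N_->0$ on $\rc0,\rho_k\rc$, we get $U^*_{\rho_k}\le n$. Letting $n$ vary gives a family that covers $D$ and along which $U$ is bounded by constants. Both claims follow.

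For~\ref{L:pred:2}, fact~\ref{P:comp} applied to $F\oo_{\lc0,\rho\rc}$ gives $\E[(F*\mu^S)^*_\rho]=\E[(F*\nu^S)^*_\rho]$ for all stopping times~$\rho$. Thus $F*\mu^S\in\ID$ if and only if $F*\nu^S\in\ID$, and~\ref{L:pred:1} applies to the latter process.
\end{proof}

\section{Convergence of local supermartingales}\label{S:conv}

Subsections~\ref{S:general} and~\ref{S:below} contain the statements. Two lemmas follow in Subsection~\ref{S:aux}, and the theorems are proved in the last two subsections.

\subsection{The general case}\label{S:general}

\begin{assumption}\label{A:1}
On $\lc0,\tau\lc$ we have $X=M-A$, where $M$ is a local martingale, $A$ is c\`adl\`ag, nondecreasing, and predictable, and $M_0=A_0=0$. We write $J=(\Delta X)^-\wedge X^-$.
\end{assumption}

\begin{theorem}[The Larsson-Ruf characterization]\label{T:conv}
Under Assumption~\ref{A:1}, the following are equivalent for each $D\in\Fcal$:
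\begin{enumerate}
\item[\rm(a)] $X$ converges on $D$, and $J\in\ID$.
\item[\rm(b)] $\liminf_{t\uparrow\tau}X_t>-\infty$ on $D$, and $J\in\ID$.
\item[\rm(c)] $X^-\in\ID$.
\item[\rm(d)] $X^+\in\ID$, and $A_{\tau-}<\infty$ on $D$.
\item[\rm(d$'$)] $X\in\ID$.
\item[\rm(e)] $[X^c,X^c]_{\tau-}+(x^2\wedge|x|)*\nu^X_{\tau-}+A_{\tau-}<\infty$ on $D$.
\item[\rm(f)] $[X,X]_{\tau-}<\infty$ and $\limsup_{t\uparrow\tau}X_t>-\infty$ on $D$, and $J\in\ID$.
\end{enumerate}
When $X$ is constant after $\tau_J=\inf\{t\ge0:\Delta X_t=-1\}$, one may add to the list:
\begin{enumerate}
\item[\rm(g)] $\Ecal(X)$ converges to a nonzero limit on $D\cap\{\tau_J\ge\tau\}$, and $J\in\ID$.
\end{enumerate}
\end{theorem}

This is Theorem~4.2 of \citet{LR14}, with the same labels, together with condition~(d$'$), which was added in \citet{LR20}. As those papers explain, special cases appear in \citet{LM}, \citet{Jacod}, and \citet{KLS}. For martingales in discrete time, the link between convergence and finite quadratic variation goes back to \citet{Austin} and \citet{Burkholder}.

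\subsection{Jumps bounded below}\label{S:below}

\begin{assumption}\label{A:2}
The process $X$ is a local martingale on $\lc0,\tau\lc$ with $X_0=0$ and $\Delta X>-1$, and
\[
V=\frac12[X^c,X^c]+(x-\log(1+x))*\nu^X
\]
is finite-valued. We write $Y=X^c+\log(1+x)*(\mu^X-\nu^X)$.
\end{assumption}

Since $Y=X-(x-\log(1+x))*(\mu^X-\nu^X)$, formula~\eqref{eq:SE} gives
\begin{equation}\label{eq:YV}
\Ecal(X)=e^{Y-V},\qquad\text{and hence}\qquad 1+\Delta X=e^{\Delta Y-\Delta V}.
\end{equation}
The next result is Theorem~4.11 of \citet{LR14}. It plays no part in the proof of Theorem~\ref{T:conv}.

\begin{theorem}[Convergence of the logarithmic transform]\label{T:log}
Under Assumption~\ref{A:2}, for any $\eta\in(0,1)$ and $\kappa>0$, the following four events coincide almost surely:
\begin{align*}
D_1&=\{X\text{ and }Y\text{ converge}\};\\
D_2&=\{V_{\tau-}<\infty\};\\
D_3&=\{X\text{ converges}\}\cap\{-\log(1+x)\oo_{x<-\eta}*\nu^X_{\tau-}<\infty\};\\
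D_4&=\{Y\text{ converges}\}\cap\{x\oo_{x>\kappa}*\nu^X_{\tau-}<\infty\}.
\end{align*}
\end{theorem}

\subsection{Two auxiliary results}\label{S:aux}

\begin{lemma}[Doob's theorem on an event]\label{L:Doob}
Let $S$ be a local supermartingale with $S_0$ constant and $S^-\in\ID$. Then $S$ converges on $D$, and $S\in\ID$.
\end{lemma}

\begin{proof}
By taking countable unions, it suffices to treat $D=\{\rho\ge\tau\}$, where $\rho$ is a stopping time such that $\Theta=(S^-)^*_\rho$ is integrable. Let $\tau_n\le n$ announce $\tau$ and make each $S^{\tau_n}$ a supermartingale. Since $|S|=S+2S^-$, optional sampling gives
\begin{equation}\label{eq:L1}
\E[|S_{\sigma\wedge\tau_n}|]\le S_0+2\E[\Theta]\qquad\text{for all stopping times }\sigma\le\rho\text{ and all }n\in\N.
\end{equation}
By~\ref{P:up}, the expected number of upcrossings of $[a,b]$ by $S^{\rho\wedge\tau_n}$ is at most $(\E[\Theta]+|a|)/(b-a)$, uniformly in~$n$. Hence $S$ has a limit in $[-\infty,\infty]$ on $D$, which is finite by~\eqref{eq:L1} and Fatou's lemma. In particular $S$ has bounded paths on $D$, so the times $\sigma_k=\rho\wedge\inf\{t\ge0:|S_t|>k\}$ cover $D$. Finally, $S^*_{\sigma_k}\le k+|S_{\sigma_k}|\1{\sigma_k<\tau}$ is integrable, again by~\eqref{eq:L1} and Fatou's lemma.
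\end{proof}

We turn to the identity announced in the introduction. Suppose Assumption~\ref{A:1} holds. The difference $X^--(X_-)^-$ is at most $(\Delta X)^-$ and at most $X^-$, so that
\begin{equation}\label{eq:J}
X^-\le (X_-)^-+J.
\end{equation}
The function $G(x)=\log(1+e^x)$ satisfies
\[
x^+\le G(x)\le x^++1,\qquad 0<G'(x)<1,\qquad G''(x)=\frac{1}{2+2\cosh x}.
\]
Define
\[
Z=G(0)+G'(X_-)\cdot X,\qquad R=G(X)-Z,\qquad C=[X^c,X^c]+(x^2\wedge|x|)*\mu^X.
\]

\begin{lemma}[A smooth Tanaka formula]\label{L:Tanaka}
The processes $Z$ and $X-Z$ are local supermartingales, $R$ is nondecreasing, and
\begin{gather}
\tfrac12G''(X^*)\,[X,X]\le R\le C\le[X,X];\label{eq:R}\\
R-X^--1\le X-Z\le R-X^-;\label{eq:XZ}\\
Z\ge-R_--J.\label{eq:Z}
\end{gather}
\end{lemma}

\begin{proof}
Up to constants, $Z$ and $X-Z$ are integrals of bounded nonnegative predictable processes with respect to $X$, so they are local supermartingales. It\^o's formula states that
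\[
R=\frac12G''(X_-)\cdot[X^c,X^c]+\sum_{s\le\cdot}\big(G(X_s)-G(X_{s-})-G'(X_{s-})\Delta X_s\big).
\]
Each summand equals $\frac12G''(\xi)(\Delta X_s)^2$ for some $\xi$ between $X_{s-}$ and $X_s$. It is also at most $|\Delta X_s|$, because $0<G'<1$. Since $G''(x)$ lies in $(0,1)$ and decreases in $|x|$, the process $R$ is nondecreasing and~\eqref{eq:R} holds. Next, \eqref{eq:XZ} follows from $X-Z=R-(G(X)-X)$ and $x^-\le G(x)-x\le x^-+1$. Finally, $G(x)\ge G'(x)x^+$ and~\eqref{eq:J} give
\begin{align*}
Z+R_-=G(X_-)+G'(X_-)\Delta X&\ge G'(X_-)\big((X_-)^++\Delta X\big)\\
&=G'(X_-)\big(X+(X_-)^-\big)\ge-J.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem~\ref{T:conv}}\label{S:proof1}

By Lemma~\ref{L:pred}, condition~(e) says precisely that $C$ and $A$ lie in $\ID$. We prove the implications in the order in which the conditions are listed.

\medskip
(a) $\Longrightarrow$ (b): This is clear.

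\medskip
(b) $\Longrightarrow$ (c): The predictable process $(X_-)^-$ has bounded paths on $D$, so it lies in $\ID$ by Lemma~\ref{L:pred}. Now use~\eqref{eq:J}.

\medskip
(c) $\Longrightarrow$ (d): Lemma~\ref{L:Doob} applies to $X$ and to $M\ge X$. Hence $X$, $M$, and $A=M-X$ lie in $\ID$.

\medskip
(d) $\Longrightarrow$ (d$'$): We have $A\in\ID$ by Lemma~\ref{L:pred}. Thus Lemma~\ref{L:Doob} applies to $-M\ge-X^+-A$, and $M$ and $X=M-A$ lie in $\ID$.

\medskip
(d$'$) $\Longrightarrow$ (e): Since (c) holds, $A\in\ID$ as above. By~\eqref{eq:XZ} we have $X-Z\ge-X^--1$, so $X-Z\in\ID$ by Lemma~\ref{L:Doob}. Using~\eqref{eq:XZ} again, we get $R\in\ID$. Both $R$ and $X$ now have bounded paths on $D$, and~\eqref{eq:R} yields $C_{\tau-}\le[X,X]_{\tau-}<\infty$ there. Hence $C_-\in\ID$ by Lemma~\ref{L:pred}, and $C\le C_-+2X^*$ lies in $\ID$ as well.

\medskip
(e) $\Longrightarrow$ (f): We have $A\in\ID$, and $R\in\ID$ by~\eqref{eq:R}. According to~\eqref{eq:XZ}, the local supermartingale $Z-M$ satisfies
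\[
Z-M\ge X^--R-A.
\]
Lemma~\ref{L:Doob} gives $Z-M\in\ID$, and then the same inequality gives $X^-\in\ID$. Therefore $J\in\ID$, and $X$ is bounded below on $D$. Moreover, $C_{\tau-}<\infty$ on $D$. This leaves only finitely many jumps with $|\Delta X|>1$, so $[X,X]_{\tau-}<\infty$ on $D$.

\medskip
(f) $\Longrightarrow$ (a): By~\eqref{eq:R}, $R$ converges on $D$, so $R_-\in\ID$ by Lemma~\ref{L:pred}. In view of~\eqref{eq:Z}, Lemma~\ref{L:Doob} shows that $Z$ converges on $D$. Hence so does $G(X)=Z+R$, which means that $X$ has a limit in $[-\infty,\infty)$ on $D$. The condition on the limit superior excludes $-\infty$.

\medskip
(a) \& (f) $\Longrightarrow$ (g) $\Longrightarrow$ (b): All these conditions include $J\in\ID$, so we may argue path by path on $D$. If $\tau_J<\tau$ then $X$ is eventually constant and there is nothing to prove. Otherwise $\Ecal(X)$ and $\Ecal(X)_-$ do not vanish before $\tau$, and $\Delta X=\Ecal(X)/\Ecal(X)_--1$ tends to zero under either (a) or~(g). Pick $s<\tau$ with $|\Delta X|\le1/2$ on $(s,\tau)$. For $t\in(s,\tau)$, formula~\eqref{eq:SE} gives
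\[
X_t-X_s-\log\frac{\Ecal(X)_t}{\Ecal(X)_s}=\frac12\big([X^c,X^c]_t-[X^c,X^c]_s\big)+\sum_{s<u\le t}\big(\Delta X_u-\log(1+\Delta X_u)\big).
\]
As $0\le x-\log(1+x)\le x^2$ for $|x|\le1/2$, the right-hand side is nonnegative, nondecreasing in~$t$, and at most $[X,X]_{\tau-}$. Under (a) and (f) it converges, as does $X$, and (g) follows. Under~(g), its nonnegativity yields~(b). \qed

\begin{remark}
The proof accounts for the two unusual features of condition~(f). The process $J$ appears because it bounds how far the tangent to $G$ at $X_-$, evaluated at $X$, can fall below zero. The limit superior appears because $G$ has a finite limit at $-\infty$. Section~6 of \citet{LR14} shows that neither can be omitted. \qed
\end{remark}

\subsection{Proof of Theorem~\ref{T:log}}\label{S:proof2}

Here $J\le1$, $A=0$, and $\tau_J=\infty$. Theorem~\ref{T:conv} and~\eqref{eq:YV} therefore give
\begin{equation}\label{eq:three}
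\{X\text{ converges}\}=\big\{[X^c,X^c]_{\tau-}+(x^2\wedge|x|)*\nu^X_{\tau-}<\infty\big\}=\{Y-V\text{ converges}\}.
\end{equation}

$D_1=D_2=D_3\subset D_4$: On $(-1,\infty)$, the function $x-\log(1+x)$ lies between two positive multiples of $(x^2\wedge|x|)-\log(1+x)\oo_{x<-\eta}$. Hence $D_2=D_3$ by~\eqref{eq:three}, and in particular $X$ converges on~$D_2$. Where $X$ converges, \eqref{eq:three} shows that $Y$ converges if and only if $V$ does, so $D_1=D_2$. This event is contained in $D_4$, because $x\oo_{x>\kappa}$ is at most a multiple of $x-\log(1+x)$.

\medskip
$D_4\subset D_2$: This inclusion takes four lemmas in \citet{LR14}; we use Doob's theorem twice instead. Let $D=D_4$. By Lemma~\ref{L:pred}, the process $(\Delta X)^+\le\kappa+x\oo_{x>\kappa}*\mu^X$ lies in $\ID$.

We first show that $\Delta V$ has bounded paths on $D$. Consider the local martingale
\[
S=\1{\Delta V>1}\cdot X=\sum_{s\le\cdot}\Delta X_s\1{\Delta V_s>1},
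\]
where only finitely many times contribute on each compact subinterval of $[0,\tau)$. On $D$ we have $\Delta Y_t\to0$, so by~\eqref{eq:YV} all but finitely many of the times with $\Delta V_s>1$ satisfy $\Delta X_s\le e^{-1/2}-1<0$. Thus $S$ is bounded above on $D$, and $S^+\le(S_-)^++(\Delta X)^+$ lies in $\ID$ by Lemma~\ref{L:pred}. Lemma~\ref{L:Doob}, applied to $-S$, shows that $S$ converges on $D$. This forces the number of times with $\Delta V_s>1$ to be finite on $D$, which proves the claim.

Lemma~\ref{L:pred} now shows that $e^Y=e^{Y_-+\Delta V}(1+\Delta X)$ lies in $\ID$. Since $e^V$ is predictable and of finite variation, integration by parts (JS, I.4.49) gives
\[
e^Y=e^V\Ecal(X)=1+e^V\cdot\Ecal(X)+\Ecal(X)_-\cdot e^V.
\]
The first integral is a local martingale, and the second is nondecreasing and predictable. By the implication (c) $\Longrightarrow$ (d) of Theorem~\ref{T:conv}, applied to $1-e^Y$, the second integral has bounded paths on $D$. It dominates $e^{Y_-}\cdot V$, because $\dd e^V\ge e^{V_-}\dd V$. As $Y$ is bounded below on $D$, we conclude that $V_{\tau-}<\infty$ there. \qed

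\end{document}
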